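\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\poly}{\mathrm{poly}(h)}

\title{Monochromatic paths and cycles in $2$-edge-colored graphs of given
independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy showed that in a
$2$-edge-colored graph of order $n$ and fixed independence number $\alpha$,
at most $2\alpha$ disjoint monochromatic cycles cover all but $o(n)$
vertices. We reduce the number of uncovered vertices to a polynomial in
$\alpha$, independent of $n$. More generally, if $\overline G$ has no copy
of a graph $H$, then $2(\chi(H)-1)$ disjoint monochromatic cycles cover all
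but $|V(H)|^{O(1)}$ vertices of $G$. This settles the two-color case of two
of their conjectures. We also prove that every $2$-edge-colored graph with
independence number $\alpha$ has a partition into at most $\alpha$ red and at
most $\alpha$ blue paths, and a cover by at most $2\alpha$ monochromatic
cycles. The number of pieces is best possible in each of these results.
\end{abstract}

\section{Background, summary of results.}

All colorings below are edge colorings, and the two colors are red and blue.
As usual in this area, a single vertex and a single edge count as cycles.
The {\em cycle partition number} of a colored graph is the least number of
monochromatic cycles into which its vertex set can be partitioned.

Gerencs\'er and Gy\'arf\'as \cite{GG} observed that a $2$-colored complete
graph splits into a red path and a blue path. Lehel conjectured the same for
cycles. This was proved for large graphs in \cite{LRS,A} and in general by
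Bessy and Thomass\'e \cite{BT}. For one color, P\'osa \cite{Po} showed that
every graph $G$ splits into at most $\alpha(G)$ cycles, where $\alpha(G)$ is
the independence number. S\'ark\"ozy \cite{S} proved that a $t$-colored graph
with independence number $\alpha$ has cycle partition number
$O((t\alpha)^2\log (t\alpha))$, and proposed the following.

\begin{conjecture}\label{exact}
Every $t$-colored graph $G$ has cycle partition number at most $t\alpha(G)$.
\end{conjecture}

Pokrovskiy \cite{P} disproved this for all $t\ge3$. For $t=2$, Balogh,
Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy \cite{B} used the Regularity
Lemma to obtain an asymptotic version: if $\alpha(G)=\alpha$ and
$n=|V(G)|\ge n_0(\eta,\alpha)$, then at most $2\alpha$ disjoint monochromatic
cycles cover all but $\eta n$ vertices. Their companion result for graphs of
large minimum degree has since been made exact for large $n$ \cite{DN,Le}, but
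we know of no improvement of the result for the independence number. They
also posed two conjectures with a bounded number of uncovered vertices.

\begin{conjecture}[\cite{B}]\label{conjalpha}
In every $t$-colored graph with independence number $\alpha$, at most
$t\alpha$ disjoint monochromatic cycles cover all but $c(\alpha,t)$ vertices.
\end{conjecture}

\begin{conjecture}[\cite{B}]\label{conjH}
Let $\chi(H)=k+1$. In every $t$-colored graph $G$ with
$H\not\subseteq\overline G$, at most $tk$ disjoint monochromatic paths cover
all but $c(H,t)$ vertices.
\end{conjecture}

Conjecture \ref{conjalpha} was left open in \cite{B} already for $t=2$.
Conjecture \ref{conjH} was proved there for $t=2$, $k=1$, with paths of
different colors and with $c(K_{p,p},2)\le1000(50p)^p$. A recent construction
of Li and Wang \cite{LW} shows that both conjectures fail for large $t$, even
for complete graphs. Our main result proves both for $t=2$. It gives cycles in
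place of the paths of Conjecture \ref{conjH}, and the error term is
polynomial.

\begin{theorem}\label{main}
There is an absolute constant $c_0$ with the following property. Let $H$ be a
graph with $h$ vertices and chromatic number $k+1\ge2$, and let $G$ be a
$2$-colored graph with $H\not\subseteq\overline G$. Then at most $2k$ vertex
disjoint monochromatic cycles cover all but at most $h^{c_0}$ vertices of $G$.

In particular, in every $2$-colored graph with independence number $\alpha$,
at most $2\alpha$ vertex disjoint monochromatic cycles cover all but at most
$(\alpha+1)^{c_0}$ vertices.
\end{theorem}

The second statement is the case $H=K_{\alpha+1}$. In this case no vertex need
be left uncovered if we either use paths or allow the cycles to intersect.

\begin{theorem}\label{paths}
The vertex set of every $2$-colored graph $G$ can be partitioned into at most
$\alpha(G)$ red paths and at most $\alpha(G)$ blue paths.
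\end{theorem}

\begin{theorem}\label{cover}
The vertex set of every $2$-colored graph $G$ can be covered by at most
$2\alpha(G)$ monochromatic cycles, not necessarily disjoint.
\end{theorem}

For complete graphs these two statements go back to \cite{GG} and \cite{Gy},
respectively. The four-color analogue of Theorem \ref{paths} is false, as Liu
and Wu \cite{LiuWu} have shown.

The number of pieces cannot be lowered in any of the three theorems. Take $k$
disjoint copies of $K_{3m}$. In each copy color a $K_{2m}$ blue and the other
edges red. This graph has independence number $k$ and a $k$-partite complement.
A monochromatic path or cycle has at most $2m+1$ vertices, so any $2k-1$ of
them miss at least $m-1$ vertices of some copy.

Our results also improve the bound $O(\alpha^2\log\alpha)$ of \cite{S} for
partitioning all the vertices into cycles.

\begin{corollary}\label{cor}
A $2$-colored graph with independence number $\alpha\ge2$ has cycle partition
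number $O(\alpha\log\alpha)$.
\end{corollary}

Indeed, by Theorem \ref{cover} any $u\ge1$ vertices contain a monochromatic
cycle on at least $u/(2\alpha)$ vertices. Hence the vertices left over by
Theorem \ref{main} can be removed greedily with at most
$2c_0\alpha\ln(\alpha+1)+1$ cycles.

We do not settle the case $t=2$ of Conjecture \ref{exact}, which asks for error
term $0$ in the second statement of Theorem \ref{main}. Note that an error term
$o(\alpha)$ would already imply it, since both the cycle partition number and
$\alpha$ are additive over disjoint unions.

Theorems \ref{paths} and \ref{cover} are proved in Section \ref{secexact}. The
proof of Theorem \ref{main} follows the count used for connected matchings in
\cite{B}: half of the pieces come from K\"onig's theorem, and the other half
take care of what remains. It does not use the Regularity Lemma. In Section
\ref{seccores} we cover almost all vertices by $k$ well-connected sets. In
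Section \ref{secchains} we partition almost all vertices into blown-up paths,
rearrange these by the method of Theorem \ref{paths} until they fall into $2k$
groups, and turn each group into one cycle.

\section{Partitioning into paths, covering by cycles.}\label{secexact}

Depth-first search in the red graph produces a rooted spanning forest $F$ of
red edges in which the ends of every red edge of $G$ are {\em comparable}, that
is, one is an ancestor of the other. Thus an antichain of $F$ spans only blue
edges. For earlier uses of this kind of search in finding monochromatic paths,
see \cite{BKS,P}. We combine it with the fact that the union of two matchings
is bipartite.

\begin{proof}[\bf Proof of Theorem \ref{paths}]
Consider families $\mathcal P$ of vertex disjoint blue paths, each with at
least one edge, whose vertex set $U$ and set of endpoints $E$ satisfy the
following.
\begin{itemize}
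\item[(a)] All descendants of a vertex of $U$ are in $U$.
\item[(b)] Each vertex of $E$ is comparable with at most one other vertex of
$E$.
\end{itemize}
The empty family qualifies. Choose such a family with as many edges as
possible. Let $L$ be the set of vertices of $F-U$ with no child in $F-U$. By
(a), $F-U$ is closed under taking ancestors and $L$ is an antichain. The forest
$F-U$ can be partitioned into $|L|$ red paths: from each vertex of $L$ in turn,
climb as far as possible through uncovered vertices. It therefore suffices to
find an independent set of size at least $\max(|L|,|\mathcal P|)$.

For $x\in L$ let $E_x$ be the set of descendants of $x$ in $E$, and put
$L'=\{x\in L:|E_x|\le1\}$. The sets $\{x\}\cup E_x$ are pairwise disjoint. A
vertex of $E$ comparable with a vertex of $E_x$ lies in $E_x$ itself, because
$x$ and its ancestors are outside $U$.

Define a set $\mathcal M_1$ of pairs in $E\cup L'$ as follows. Take all
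comparable pairs of $E$. If $E_x=\{e\}$, add the pair $\{x,e\}$. If
$|E_x|\ge2$ and $E_x$ has no comparable pair, add one arbitrary pair from
$E_x$. By (b) and the previous paragraph, $\mathcal M_1$ is a matching. It
contains every comparable pair of $E\cup L'$, and it has a pair inside
$\{x\}\cup E_x$ whenever $E_x\ne\emptyset$. Let $\mathcal M_2$ be the matching
that pairs the two ends of each path of $\mathcal P$.

Let $I$ be one class of a bipartition of the graph
$\mathcal M_1\cup\mathcal M_2$ on $E\cup L'$, chosen to contain all isolated
vertices. Then $I$ has exactly one vertex from each pair of either matching.
So $I$ is an antichain, it contains one end of each path of $\mathcal P$, and
it meets $\{x\}\cup E_x$ for each $x\in L$. In particular
$|I|\ge\max(|L|,|\mathcal P|)$.

Suppose that $I$ spans an edge $uv$. This edge is blue, and $u,v$ are not the
two ends of one path, so adding $uv$ to $\mathcal P$ gives a family of disjoint
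blue paths. Any newly covered vertex is in $L$, so (a) still holds. All
endpoints lie in $E\cup L'$, where the comparable pairs form a matching, so (b)
still holds. This contradicts the choice of $\mathcal P$. Hence $I$ is
independent.
\end{proof}

For Theorem \ref{cover} we need Berger's extension to trees of the theorem of
Tardos \cite{T} on $2$-intervals.

\begin{theorem}[Berger \cite{Be}]\label{berger}
Let $F,F'$ be vertex disjoint trees. Let $\mathcal H$ be a family of sets, each
the union of the vertex sets of a subtree of $F$ and a subtree of $F'$. If
$\mathcal H$ has no $\nu+1$ pairwise disjoint members, then some set of at most
$2\nu$ vertices meets all members of $\mathcal H$.
\end{theorem}

We apply it to the tree-decompositions given by depth-first search; compare
Birmel\'e \cite{Bi}.

\begin{proof}[\bf Proof of Theorem \ref{cover}]
For $u\in V(G)$ let $S_u$ be the subtree of $F$ consisting of $u$ and the paths
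from $u$ to those of its red neighbors that are descendants of $u$. If $uv$ is
a red edge, then $S_u$ meets $S_v$.

For every $v$, the set $B_v=\{u:v\in S_u\}$ lies on a red cycle. This is clear
if $B_v=\{v\}$. Otherwise $B_v$ consists of $v$ and some of its ancestors; let
$u$ be the one closest to the root. Then $u$ has a red neighbor $z$ that is $v$
or a descendant of $v$. The path of $F$ from $u$ to $z$ contains $B_v$, and the
edge $zu$ closes it.

Define $F'$, $S'_u$ and $B'_v$ in the same way for blue, with $F'$ on a
disjoint copy of $V(G)$, and extend each of $F,F'$ to a tree arbitrarily.
Pairwise disjoint sets $S_u\cup S'_u$ come from pairwise nonadjacent vertices
$u$. By Theorem \ref{berger}, at most $2\alpha(G)$ vertices meet all these
sets. The corresponding sets $B_v$ and $B'_v$ cover $V(G)$.
\end{proof}

\section{Covering by well-connected sets.}\label{seccores}

From now on $G,H,h,k$ are as in Theorem \ref{main}. Thus $2\le k+1\le h$ and
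$\alpha(G)<h$. We write $\poly$ for any quantity bounded by $h^c$ with an
absolute constant $c$. Put $\delta=h^{-2}$. A pair $(X,Y)$ of disjoint nonempty
sets is {\em red-dense} if there are at least $\delta|X||Y|$ red edges between
them. In that case
\begin{equation}\label{degrees}
\text{at least $\delta|X|/2$ vertices of $X$ have at least $\delta|Y|/2$ red
neighbors in $Y$.}
\end{equation}
All definitions and statements given for red apply to blue as well.

\begin{lemma}\label{dense}
Among any $k+1$ disjoint sets $X_0,\dots,X_k$ of size at least $h$, some two
form a red-dense or a blue-dense pair.
\end{lemma}

\begin{proof}[\bf Proof]
Split $V(H)$ into $k+1$ independent sets and map the $i$-th of them into $X_i$
by a random injection. If no pair is dense, each of the fewer than $h^2/2$
edges of $H$ is mapped to an edge of $G$ with probability less than $2\delta$.
So some such map embeds $H$ in $\overline G$, a contradiction.
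\end{proof}

Let $T$ be a positive integer, to be fixed later. A set $X$ is {\em red-joined}
to a set $Y$ if at least $T$ vertices of $X$ have at least $T$ red neighbors in
$Y$ each; here $X$ and $Y$ may intersect. Two vertices, possibly equal, are
{\em red friends} if they have at least $T$ common red neighbors in $G$. A set
is {\em red-tied} if any two of its vertices have at least $T$ common red
friends in $G$. Subsets of red-tied sets are red-tied. The next lemma is a
standard application of dependent random choice, see \cite{FS}.

\begin{lemma}\label{tied}
If $(X,Y)$ is red-dense and $|X|,|Y|\ge32T/\delta^2$, then $X$ has a red-tied
subset of size at least $\delta|X|/2$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $U$ be the red neighborhood in $X$ of a random vertex of $Y$, and let $b$
be the number of pairs in $U\times U$ that are not red friends. Then
$\mathbb E|U|^2\ge\delta^2|X|^2$ and
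$\mathbb E\,b\le|X|^2T/|Y|\le\delta^2|X|^2/32$. So for some choice we have
$|U|^2-16b\ge\delta^2|X|^2/2$, whence $|U|\ge\delta|X|/\sqrt2$ and
$b\le|U|^2/16$. Keep the vertices of $U$ that have at least $3|U|/4$ red
friends in $U$. There are at least $3|U|/4\ge\delta|X|/2$ of them, and any two
have at least $|U|/2\ge T$ common red friends.
\end{proof}

We use K\"onig's theorem in the following strong form.

\begin{theorem}[DeBiasio, Gir\~ao, Haxell, Stein \cite{DGHS}]\label{konig}
The vertex set of a $2$-colored graph with independence number $\alpha$ can be
covered by at most $\alpha$ monochromatic subgraphs, each of diameter at most
$8\alpha^2+12\alpha+6$.
\end{theorem}

Given a family of pairwise disjoint triples of vertices, call a set
{\em scattered} if it meets each triple at most once. A scattered set $W$ rules
out at most $3|W|$ vertices, so we have the following greedy rule.
\begin{itemize}
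\item[(G)] If $W$ is scattered and $3|W|<T$, then among any $T$ vertices there
is a vertex $v\notin W$ such that $W\cup\{v\}$ is scattered.
\end{itemize}
Put $D=8k^2+12k+6$, $\ell=5D+3$ and $M_0=2^{10}h^{12}T$.

\begin{lemma}\label{cores}
There are at most $k$ sets, called cores, each assigned a color, that together
miss at most $M_0$ vertices of $G$ and have the following property for every
family of disjoint triples. Let $W$ be scattered with $3(|W|+\ell)\le T$, and
let $x,x'\in W$ be distinct vertices of one core. Then there is an $x$--$x'$
path $Q$ in the color of that core with at most $\ell$ inner vertices, none of
them in $W$, such that $W\cup V(Q)$ is scattered.
\end{lemma}

\begin{proof}[\bf Proof]
Set $m=64hT/\delta^2$ and $\varepsilon=\delta/(4h)$. Call $X\subseteq V(G)$ a
{\em node} if $|X|\ge m$ and, for each color, either $X$ is tied in that color
or no subset of $X$ of size at least $\varepsilon|X|$ is. Every set of size
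$m/\varepsilon^2$ contains a node. Indeed, whenever a color violates the
condition we pass to the tied subset, and this happens at most once per color.

Define a $2$-colored graph $\Gamma$ on the set of all nodes. Two distinct nodes
form a red edge if both are red-tied and each is red-joined to the other. Blue
edges are defined likewise; if both colors are possible, choose one.

We claim that $\alpha(\Gamma)\le k$. Let $X_0,\dots,X_k$ be distinct nodes.
Going through them in increasing order of size, we can choose disjoint sets
$Y_i\subseteq X_i$ with
$$|Y_i|=\lfloor|X_i|/h\rfloor\ge|X_i|/(2h)\ge32T/\delta^2.$$
By Lemma \ref{dense}, some pair $(Y_i,Y_j)$ is dense, say in red. By Lemma
\ref{tied}, $X_i$ has a red-tied subset of size at least
$\delta|Y_i|/2\ge\varepsilon|X_i|$. Being a node, $X_i$ is red-tied, and so is
$X_j$. By (\ref{degrees}) each is red-joined to the other. This proves the
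claim.

By Theorem \ref{konig}, at most $k$ monochromatic subgraphs of diameter at most
$D$ cover $V(\Gamma)$. For each of them that has at least two nodes, take the
union of its nodes as a core, with the color of the subgraph. All these nodes
are tied in that color. If $M_0=hm/\varepsilon^2$ vertices were outside the
cores, they would contain $k+1$ disjoint nodes. Each of these would have to
form one of the subgraphs by itself, which is impossible.

Now let $x,x'$ lie in a red core, say. Its subgraph contains a path
$X_0,\dots,X_d$ with $x\in X_0$, $x'\in X_d$ and $0\le d\le D$. Put $v_0=x$ and
$u_d=x'$. For $1\le j\le d$ choose a red edge $u_{j-1}v_j$ with
$u_{j-1}\in X_{j-1}$ and $v_j\in X_j$, using that $X_{j-1}$ is red-joined to
$X_j$. For $0\le j\le d$ choose a common red friend $z_j$ of $v_j$ and $u_j$,
and then complete a red path $v_jy_jz_jy'_ju_j$. We choose
$2d+3(d+1)\le\ell$ vertices in all, each from at least $T$ candidates. By (G)
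we can make every one of them new and keep the union with $W$ scattered.
\end{proof}

\section{Partitioning into chains.}\label{secchains}

A {\em red chain} is a nonempty sequence of disjoint triples of vertices,
called {\em blocks}, such that all nine pairs between any two consecutive
blocks are red edges. Every chain comes with a specified color, and we identify
it with its vertex set when convenient. We start from a crude partition,
obtained by the absorbing method of Erd\H os, Gy\'arf\'as and Pyber \cite{EGP}
(see also \cite{S}).

\begin{lemma}\label{start}
All but $\poly$ vertices of $G$ can be partitioned into $\poly$ monochromatic
chains.
\end{lemma}

\begin{proof}[\bf Proof]
A {\em band} is a sequence of at least seven distinct vertices in which any
seven consecutive ones span a monochromatic $K_7$, always of the same color.
Suppose we delete from a band some vertices whose positions are divisible by
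$7$. Any six consecutive survivors lie among seven consecutive vertices of the
band. So the survivors form a monochromatic chain after we discard at most two
of them.

Put $r=(h+11)^{12}$ and $\beta=1/(100\binom r7)$. We first show that any
$u\ge r$ vertices contain a band with at least $\beta u$ vertices. The
Erd\H os--Szekeres bound gives $R(7,7,h)\le r$, so any $r$ vertices contain a
monochromatic $K_7$. By averaging, our $u$ vertices contain at least
$50\beta\binom u7>\beta u\binom u6$ copies of $K_7$ in one color. While some
$6$-set lies in at least one but fewer than $\beta u$ of the remaining copies,
delete those copies. Some copies survive. Take a longest band in which any
seven consecutive vertices form a surviving copy. At least $\beta u$ vertices
extend its last six vertices to a surviving copy, and all of them already lie
in the band.

We now work in rounds, starting with $U=V(G)$. If $|U|<r$, discard $U$ and
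stop. Otherwise take a band in $U$ with at least $\beta|U|$ vertices, and let
$A$ be the set of its vertices at positions divisible by $7$. Then
$|A|\ge\beta|U|/14$. Put $s=2(12h)^3$. Greedily remove further disjoint bands
until the remaining set $Z\subseteq U$ satisfies $|Z|<r$ or $|Z|\le|A|/s^2$.
This takes at most $\beta^{-1}\ln(14s^2/\beta)+1=\poly$ bands. If $|Z|<r$, turn
the bands into chains, discard $Z$ and stop.

Otherwise let $Z_0$ consist of the vertices of $Z$ with fewer than $|A|/h$
neighbors in $A$. Split $Z\setminus Z_0$ into $Z_{\rm red}$ and
$Z_{\rm blue}$ so that each vertex has at least $|A|/(2h)$ neighbors in $A$ in
the indicated color. Given $12h$ vertices of $Z_{\rm red}$, a vertex of $A$ has
on average at least six red neighbors among them. Since $\binom d3\ge d-2$,
some three of the $12h$ vertices have at least $|A|/(12h)^3=2|A|/s$ common red
neighbors in $A$. So, discarding fewer than $12h$ vertices, we can split
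$Z_{\rm red}$ into triples with this property.

Call two of these triples adjacent if their six vertices have at least
$|A|/s^2$ common red neighbors in $A$. Among any $s$ triples two are adjacent,
as otherwise inclusion--exclusion gives
$|A|\ge2|A|-\binom s2|A|/s^2>|A|$. Hence the graph on the triples can be
partitioned into fewer than $s$ paths: in a partition into the fewest paths,
one end from each path gives an independent set. Between any two consecutive
triples of these paths, insert three of their common red neighbors from $A$.
This gives red chains. Treat $Z_{\rm blue}$ in the same way. At most
$|Z|\le|A|/s^2$ vertices are inserted altogether, so they can be chosen
distinct. Finally, turn what is left of the bands into chains.

The round has produced $\poly$ chains and discarded $\poly$ vertices. We start
the next round with $Z_0$ in place of $U$. An independent set in $Z_0$ has
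fewer than $h$ vertices, so it can be extended by a vertex of $A$. Thus
$\alpha(G[Z_0])<\alpha(G[U])$, and there are at most $h$ rounds.
\end{proof}

The next lemma allows us to start, extend and merge chains.

\begin{lemma}\label{k33}
Let $(X,Y)$ be red-dense with $|X|,|Y|\ge12\delta^{-9}$. Then there are triples
$A\subseteq X$ and $B\subseteq Y$ forming a red $K_{3,3}$ such that $A$ has at
least $\delta^3|Y|/2$ common red neighbors in $Y$, and $B$ has at least
$\delta^3|X|/2$ common red neighbors in $X$.
\end{lemma}

\begin{proof}[\bf Proof]
Pick $x_1,x_2,x_3\in X$ and $y_1,y_2,y_3\in Y$ uniformly and independently. By
two applications of Jensen's inequality, all nine pairs $x_iy_j$ are red edges
with probability at least $\delta^9$. The probability that this happens while
the $x_i$ have fewer than $\delta^3|Y|/2$ common red neighbors in $Y$ is at
most $\delta^9/8$, and likewise with the sides exchanged. Some vertex is
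repeated with probability at most $3/|X|+3/|Y|\le\delta^9/2$. So a good choice
exists.
\end{proof}

We come to the main step. Given $k+1$ chains, we consume them from one end
until one of them is used up, creating only a few new chains on the way. As in
Theorem \ref{paths}, two matchings keep the number of ends under control.

\begin{lemma}\label{exchange}
Let $M\ge12\delta^{-9}$ be an integer and put $M'=5h^6M$. Let $P_0,\dots,P_k$
be disjoint monochromatic chains with the following property.
\begin{itemize}
\item[$(*)$] If $i\ne j$ and sets $X\subseteq P_i$, $Y\subseteq P_j$ of size at
least $M$ form a dense pair in some color, then neither $P_i$ nor $P_j$ has
that color.
\end{itemize}
Then, apart from at most $h(M'+2)$ vertices, $P_0\cup\dots\cup P_k$ can be
partitioned into at most $k$ chains that are final segments of the $P_i$, and
at most $k+1$ new monochromatic chains. Each new chain lies in the union of
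those $P_i$ that have the opposite color to it.
\end{lemma}

\begin{proof}[\bf Proof]
An {\em open chain} is a sequence $E,B_1,\dots,B_t,E'$ of disjoint sets, where
$B_1,\dots,B_t$ is a monochromatic chain and $E,E'$ are sets of size $M$ that
are completely joined, in the color of the chain, to $B_1$ and $B_t$
respectively. We call $E$ and $E'$ its {\em ports}.

We build a family of disjoint open chains, initially empty. A vertex is
{\em used} if it lies in a block of one of them; vertices in ports count as
unused. Order the vertices of each $P_i$ block by block. The {\em window} $W_i$
consists of the first $M'$ unused vertices of $P_i$, or all of them if there
are fewer. Used vertices will remain used, so a vertex leaves a window only by
becoming used. We maintain two conditions.
\begin{itemize}
\item[(a)] Each open chain, with its ports, lies in the union of the $P_i$ of
the opposite color.
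\item[(b)] Each port lies inside one window, and each window contains at most
two ports.
\end{itemize}

Suppose that all windows have size $M'$. Give each window two slots and place
its ports in different slots. One matching pairs the two slots of each window.
Another pairs the slots holding the two ports of each open chain. Taking one
class of a bipartition of their union, we select one slot from each window so
that no two selected slots hold ports of the same open chain.

If the selected slot of $W_i$ holds a port, let $X_i$ be this port. Otherwise
$W_i$ contains at most one port, and we let $X_i$ be the set of vertices of
$W_i$ in no port; then $\delta^3|X_i|/2\ge2M\ge M+3$. By Lemma \ref{dense},
some pair $(X_i,X_j)$ is dense, say in red. By $(*)$, both $P_i$ and $P_j$ are
blue, so by (a) all ports in $W_i$ and $W_j$ belong to red open chains. Take
$A\subseteq X_i$ and $B\subseteq X_j$ from Lemma \ref{k33}.

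\underline{Case 1:} Both $X_i$ and $X_j$ are ports. They belong to different
open chains. Replace them by the blocks $A$ and $B$, and concatenate the two
open chains through these blocks.

\underline{Case 2:} Exactly one of them, say $X_i$, is a port. Replace it by
the block $A$, followed by a new port consisting of $M$ common red neighbors of
$A$ in $X_j$.

\underline{Case 3:} Neither is a port. Create the red open chain $E,B,A,E'$,
where $E\subseteq X_i\setminus A$ consists of $M$ common red neighbors of $B$,
and $E'\subseteq X_j\setminus B$ consists of $M$ common red neighbors of $A$.

In each case the open chains remain disjoint and (a) is preserved. New ports go
only into empty slots, so (b) is preserved too. The number of used vertices
grows, so eventually some window has fewer than $M'$ vertices, and then we
stop.

By (b) there are at most $k+1$ open chains. Their blocks form the new chains.
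Discard all windows, and with them all ports. Since only vertices of windows
were ever used, the remaining unused vertices of each $P_i$ form a final
segment of its order. Discarding at most two more vertices, we make this
segment a union of blocks. For the $P_i$ whose window was too small, the
segment is empty.
\end{proof}

\subsection{Building cycles from chains.}

\noindent{\bf Proof of Theorem \ref{main}.}
Start with the chains given by Lemma \ref{start}, and let $N=\poly$ be a
positive integer bounding their number. Put
$$N_1=(h+1)N,\qquad w=2N_1(\ell+4),\qquad T=3w.$$
Note that $N$ and $\ell$ do not depend on $T$. Fix the cores given by Lemma
\ref{cores} for this $T$, and put
$$M=12\delta^{-9}+2(2kT+M_0)/\delta .$$
All these numbers are $\poly$.

A chain $P$ is {\em anchored} at a core $C$ if they have the same color and
either $|P\cap C|\ge T$ or $P$ is joined to $C$ in that color. A chain anchored
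at no core is {\em loose}. A segment of a loose chain is loose. A loose chain
has at most $kT$ vertices in cores of its own color, and therefore
\begin{equation}\label{loose}
\begin{array}{c}
\text{all but at most $kT+M_0$ vertices of a loose chain}\\
\text{lie in cores of the opposite color.}
\end{array}
\end{equation}
Two loose chains are {\em linked} if they have the same color and one is joined
to the other in that color.

\begin{claim}\label{star}
Any $k+1$ disjoint loose chains $P_0,\dots,P_k$, no two of which are linked,
satisfy $(*)$.
\end{claim}

\begin{proof}[\bf Proof]
By symmetry, suppose that $X\subseteq P_i$ and $Y\subseteq P_j$ have size at
least $M$, the pair $(X,Y)$ is red-dense, and $P_i$ is red. By
(\ref{degrees}), at least $kT$ vertices of $X$ have at least $2kT+M_0$ red
neighbors in $Y$ each. If $P_j$ is red, then $P_i$ and $P_j$ are linked, a
contradiction. If $P_j$ is blue, then by (\ref{loose}) each of these vertices
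has at least $kT$ red neighbors in red cores, and hence at least $T$ in one red
core. This core is the same for at least $T$ of the vertices. So $P_i$ is
anchored, again a contradiction.
\end{proof}

\noindent{\em Forming $2k$ groups.}
As long as our family has $k+1$ loose chains no two of which are linked,
replace them by the chains given by Lemma \ref{exchange}. A new chain lies in
at most $h$ loose chains of the opposite color. By (\ref{loose}), it has at
most $h(kT+M_0)$ vertices outside the cores of its own color. If it is loose,
it thus has at most $h(kT+M_0)+kT$ vertices, and we discard it.

Each such step decreases the number of loose chains, adds at most $h$ anchored
chains and discards $\poly$ vertices. So the process stops after at most $N$
steps, with at most $N_1$ chains covering all but $\poly$ vertices. The graph
of links on the loose chains now has independence number at most $k$, and hence
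at most $k$ components. Make each component a {\em group}. Assign each anchored
chain to one core at which it is anchored, and make the chains assigned to the
same core a group. There are at most $2k$ groups, and the chains of a group
have the same color. A chain with only one block is loose and has no links,
since $T>3$. We discard such chains.

\medskip\noindent{\em Connecting the chains of a group.}
Choose a tree on the chains of each group, using only links if the group
consists of loose chains. For every edge $PP'$ of these trees we construct two
{\em connectors}. These are paths in the color of the group, with at most
$\ell+4$ vertices each, having one end in $P$ and the other in $P'$. We require
that all connectors are pairwise disjoint and that their union $W$ is scattered
with respect to the blocks of all our chains. There are fewer than $2N_1$
connectors, so they need fewer than $w=T/3$ vertices in total. Hence (G) and
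Lemma \ref{cores} apply throughout as we construct them one by one.

If $P$ and $P'$ are linked, the connector is a single edge, whose ends are
chosen by (G). Suppose that $P$ and $P'$ are anchored at the core $C$. Using
(G), choose either a vertex $x\in P\cap C$, or an edge $px$ of the color of $P$
with $p\in P$ and $x\in C$. Choose $x'$, and possibly $p'$, in the same way for
$P'$. Then join $x$ to $x'$ by Lemma \ref{cores}.

\medskip\noindent{\em Turning a group into a cycle.}
Fix a group and define a multigraph on the blocks of its chains. Each connector
of the group gives one edge between the blocks containing its ends. In each
chain, join the $j$-th and the $(j+1)$-st block by one edge if the first $j$
blocks contain an odd number of ends of connectors, and by two edges otherwise.
This multigraph is connected. Each chain contains an even number of ends of
connectors, so all degrees are even. Each block contains at most one end, so
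all degrees are $2$ or $4$.

Call a block {\em special} if it meets $W$ or is the first or last block of its
chain. In a maximal run of consecutive nonspecial blocks all degrees are equal.
Split each run into consecutive pairs, leaving out at most one block. Between
the two blocks of each pair add parallel edges until both have degree $6$.

Take an Euler tour of the resulting multigraph. It visits each paired block
three times and every other block at most twice. Assign distinct vertices of a
block to its visits, as follows. A visit that arrives or leaves along the edge
of a connector receives the corresponding end of that connector. Every other
visit receives a vertex outside $W$. This is possible, because paired blocks
avoid $W$ and no block has more than one vertex in $W$.

Consecutive blocks of a chain are completely joined in the color of the group.
So, after we substitute the connectors for their edges, the tour becomes a
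monochromatic cycle of $G$ covering all paired blocks of the group. It uses
only the connectors of the group and vertices outside $W$ from the chains of
the group. Hence the cycles of different groups are disjoint.

Over all groups there are at most $2N_1+w$ special blocks and at most as many
runs. So this last step leaves at most $6(2N_1+w)$ further vertices uncovered.
We have found at most $2k$ disjoint monochromatic cycles covering all but
$\poly$ vertices of $G$. \qed

\end{document}
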